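# Exact laws link the area and perimeter of melt ponds in the void model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Melt ponds on Arctic sea ice change shape as they grow, with an area–perimeter dimension $D$ that rises from about 1 to about 2. The voids between random overlapping discs reproduce this transition, but the evidence has come from simulations and a qualitative argument. Here we prove it. At every coverage, small voids have $D=1$, and we find their abundance and mean perimeter in closed form. At and above the percolation threshold we prove a law stronger than $D=2$: the perimeter-to-area ratio of each large void is close to one deterministic constant, with exceptions that are exponentially rare in the area. Almost all of this perimeter surrounds islands. For the parameters previously fitted to aerial photographs, the two limiting laws cross between 90 and about 1000 m².

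---

Summer meltwater collects in ponds that darken Arctic sea ice, and the spring pond fraction is a good predictor of the September ice minimum [1]. A pond absorbs sunlight over its area $A$ and melts ice laterally along its perimeter $P$, so the relation between the two matters. Hohenegger et al. [2] wrote it as $P\propto A^{D/2}$ and found that $D$ changes from about 1 to about 2 near $A=100\ \mathrm{m}^2$.

Popović et al. [3] matched this transition, and the pond size distribution, by identifying ponds with the voids between random discs near the percolation threshold. Drainage was later proposed as the reason that ponds sit near this threshold [4]. Random surfaces [5] and an Ising model [6] also produce the transition, which has been linked to ponds merging at saddle points [7]. In these studies $D$ is obtained numerically. The argument for $D=2$ in Ref. [3] assumes that local contributions to area and perimeter average out, although they are dependent and are biased by the selection of a large pond. To our knowledge the transition has not been proved in any of these models. We prove it for the void model, including at the threshold itself.

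In this model, disc centers form a Poisson process of density $\lambda$, and the radii are independent and exponential with mean $r_0$. The closed discs are ice, and a pond is a connected component of the vacant remainder. The pond coverage $\rho$ and the overall length of shoreline per unit pond area $\sigma$ are

$$\rho=e^{-2\pi\lambda r_0^2},\qquad \sigma=2\pi\lambda r_0=\frac{\ln(1/\rho)}{r_0}.$$

An unbounded pond exists when $\rho$ exceeds a threshold $\rho_c$ [8], estimated in Ref. [3] to be about 0.3. The perimeter $P$ includes the shores of islands, and $P_{\rm out}$ denotes the outer shore alone.

Let $\nu$ count bounded ponds per unit area of the plane. Brackets $\langle\cdot\rangle$ denote the $\nu$-average over a logarithmic bin $a\le A\le\Delta a$, with $\Delta>1$ fixed. We define $D$ as twice the slope of $\log\langle P\rangle$ against $\log\langle A\rangle$ between the bins starting at $a$ and $\Delta^2a$.

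We first describe small ponds.

**Theorem 1.** *Let $g=\Gamma(7/4)/\Gamma(5/4)^3\approx1.234$. For every $0<\rho<1$, as $a\to0$,*

$$\nu(A\le a)\sim\frac{g}{48}\,\rho\sigma^3\sqrt a,\qquad \int_{A\le a}P\,d\nu\sim\frac{\rho\sigma^3}{4\pi}\,a. \tag{1}$$

*Consequently $D\to1$, and*

$$\langle P\rangle/\langle\sqrt A\rangle\to\frac{24}{\pi g}\approx6.19. \tag{2}$$

The proof is in Supplementary section S2. Small ponds are asymptotically triangles, as one expects from work on dense disc systems [9] and on random line tessellations, where a square-root law for small triangles is known [10, 11]. The theorem holds for any radius distribution with finite variance, with $\sigma$ equal to $2\pi\lambda$ times the mean radius. This accounts for the insensitivity of the smallest scales to that distribution noted in Ref. [3]. It also shows that the slight excess of $D$ over 1 reported there disappears in the limit.

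Our main result concerns large ponds.

**Theorem 2.** *For every $\rho_c\le\rho<1$ there is a constant $\kappa>0$ with the following property. For each $\varepsilon>0$ there is $c>0$ such that, for all $a>0$, the pond $\mathcal C$ containing the origin satisfies*

$$\mathbb P\big(\mathcal C\text{ is bounded},\ A\ge a,\ \max\{|P-\kappa A|,\,P_{\rm out}\}>\varepsilon A\big)\le c^{-1}e^{-ca}. \tag{3}$$

*Moreover, $\langle P\rangle/\langle A\rangle\to\kappa$ and $D\to2$ as $a\to\infty$. With $h(r)=(2r-1+e^{-r})\ln(1/\rho)$,*

$$\int_0^\infty re^{-r}\,[1+h(r)]\,e^{-h(r)}\,dr\ \le\ \frac{\kappa}{\sigma}\ \le\ 1. \tag{4}$$

Equation (3) controls individual ponds. In an image of side $W$, the expected number of exceptional ponds with $A\ge a$ is at most $W^2e^{-ca}/(ca)$. With probability tending to one, therefore, *every* bounded pond centered in the image and larger than a constant times $\log W$ obeys the linear law to accuracy $\varepsilon$. The outer shore is a vanishing part of the perimeter, so filling in the islands would destroy this law. For each $\varepsilon$, Eq. (3) also extends to an interval of coverages below $\rho_c$ (section S7).

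The closest earlier results concern lattices. The ratio of boundary sites to cluster sites can be analyzed there because the probability of a cluster is an explicit function of these two numbers [12]. Pond area and perimeter have no such formula. General local patterns are known to occur with positive density in large clusters [13]. Van der Hofstad and Kager [14] proved exponential concentration for the ratio of two patterns enclosed by the cluster, but left open the law of large numbers relative to cluster size. Theorem 2 is a law of that kind for shoreline in the void model.

The proof (sections S3–S7) uses loops of water, which screen their interiors from the rest of the pond. Deep inside a loop, the ratio of mean shoreline to mean area forgets the shape of the loop. This step adapts Kesten's construction of the incipient infinite cluster [15] and its later developments [16, 17]. The main remaining task is to show that screened regions hold almost all of a large pond, with exponentially high probability, even at the threshold.

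The two theorems also constrain the transition scale. The asymptotes $P=24\sqrt A/(\pi g)$ and $P=\kappa A$ cross at

$$A_\times=\Big(\frac{24}{\pi g\kappa}\Big)^2\ \ge\ \frac{38.3\,r_0^2}{\ln^2(1/\rho)}. \tag{5}$$

Take $r_0=1.8$ m and $\rho=0.31$ from Ref. [3], and accept its estimate that this coverage is at least $\rho_c$. Then $\sigma=0.65\ \mathrm m^{-1}$ and the integral in Eq. (4) is about 0.3. This gives $90\ \mathrm m^2\le A_\times\lesssim1000\ \mathrm m^2$, a range that contains the observed value.

Both ends of the fractal transition thus follow from the definition of the void model. The results suggest two tests on photographs: large ponds at a common coverage should share a single value of $P/A$, and islands should carry a growing share of their shoreline. Where these tests succeed, the shoreline available for lateral melt in large ponds can be inferred from their area alone.

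# Supplementary Material

## S1. Notation and tools

We set $r_0=1$ and write $\omega$ for the set of discs. $B_t(y)$ is the open ball of radius $t$ about $y$, and $B_t=B_t(0)$. Positive constants $c,C$ may change from line to line. Almost surely, finitely many discs meet each bounded set, and they are in general position. We use three published facts.

1. **Mecke formula** [18]. The expected sum of a function over ordered tuples of distinct discs equals its integral against the product intensity, with the tuple added to an independent $\omega$.
2. **Harris inequality** [18]. Two decreasing events (events preserved by deleting discs) are positively correlated. A decreasing and an increasing event are negatively correlated.
3. **Box crossing** ([8], Theorems 1.1 and 1.2, with duality and monotonicity). For $\rho\ge\rho_c$, all ice clusters are bounded. A rectangle of fixed aspect ratio and sides at least 1 has a vacant crossing with probability at least $c$, whatever its size.

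Facts 2 and 3 also give vacant circuits and radial crossings in annuli of fixed shape, with probability at least $c$. Let $u(t)$ be the probability that a vacant path joins the origin to distance $t$. A crossing of a square of side $t+2$ starts from one of $O(t)$ unit segments. Requiring a unit ball around that segment to be vacant gives

$$u(t)\ge c/t\qquad(t\ge1,\ \rho\ge\rho_c). \tag{S1}$$

Let $O_x$ be an independent disc with $x$ on its boundary, uniform orientation, and radius density $re^{-r}$. For $f\ge0$ the Mecke formula gives

$$\mathbb E\int_{\rm shore}f(x,\omega)\,d\ell=\sigma\int\mathbb E\big[\mathbf 1\{x\text{ vacant in }\omega\}\,f(x,\omega+O_x)\big]dx. \tag{S2}$$

If a family $\mathcal L$ of discs has expected count at most $\ln2$, it is absent with probability at least $1/2$. Hence

$$\mathbb Ef(\omega\setminus\mathcal L)\le2\,\mathbb Ef(\omega). \tag{S3}$$

**Domains.** A domain $\Omega$ is a bounded, simply connected open set. Let $\mathbb P_\Omega$ be the model with only the discs contained in $\Omega$. These discs lie in a closed topological disc whose complement in $\Omega$ is connected. Exactly one vacant component of $\Omega$ therefore reaches $\partial\Omega$, and we call it $K(\Omega)$. Any path through $\Omega$ can be rerouted around the interior discs. So these discs do not affect connections among $K(\Omega)$ and points outside $\Omega$.

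**Screening.** For $n<N$, let $H$ be the union of $B_N(y)^c$ and all discs linked to it by chains of overlapping discs. Call $y$ *$(n,N)$-screened* if $H$ misses $\bar B_n(y)$. In that case let $\Omega_y$ be the component of $H^c$ containing $y$. It is a domain because $H$ is connected. A vacant circuit in $B_N(y)$ around $\bar B_n(y)$ implies screening, and lies in $\Omega_y$.

Given the discs in $H$, the Mecke formula shows that the others form the Poisson process of discs that miss $H$. The discs in $\Omega_y$ thus have conditional law $\mathbb P_{\Omega_y}$, independently of those elsewhere. This holds simultaneously and independently for disjoint balls $B_N(y)$.

## S2. Small ponds

**Abundance.** Assign to each bounded pond a point $x$ farthest from the ice, breaking ties lexicographically, and let $t$ be its distance from the ice. If only one or two discs touched $\bar B_t(x)$, moving $x$ would increase $t$. Almost surely exactly three do, and their tangent lines form a triangle with inradius $t$ and angles $\phi_1,\phi_2,\phi_3$. Its area is $t^2\Theta$ and its perimeter is $2t\Theta$, where $\Theta=\prod_i\cot(\phi_i/2)$.

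Write the three centers as $x+(t+r_i)(\cos\theta_i,\sin\theta_i)$. The Jacobian with respect to $(x,t,\theta_1,\theta_2,\theta_3)$ is $J\prod_i(t+r_i)$, where

$$J=\sum_i\sin\phi_i=4\prod_i\cos(\phi_i/2).$$

Integrating over rotations and the two cyclic orders turns $d\theta_1d\theta_2d\theta_3/3!$ into $(2\pi/3)\,d\phi_1d\phi_2$. The Mecke formula gives

$$\nu(A\le a)=\frac{\sigma^3}{12\pi^2}\int J\,d\phi_1d\phi_2\int_0^{\sqrt{a/\pi}}dt\int\Psi\prod_i(t+r_i)e^{-r_i}dr_i. \tag{S4}$$

Here $\Psi$ is the probability that, after the three discs are added, $x$ is at distance $t$ from the ice and is the point assigned to a pond with $A\le a$.

Put $t=\tau\sqrt a$ and let $a\to0$. The three discs enclose a curved triangle that converges, after rescaling, to the tangent triangle. Within it, $x$ is the unique farthest point from the discs, since any displacement reduces one of the three distances to first order. The other discs miss this region with probability tending to $\rho$, and cover $x$ with probability $1-\rho$. So $\Psi\to\rho\,\mathbf 1\{\tau^2\Theta<1\}$ almost everywhere, and dominated convergence gives

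$$\frac{\nu(A\le a)}{\sqrt a}\to\frac{\rho\sigma^3}{12\pi^2}\int\sqrt{2\sin\phi_1\sin\phi_2\sin\phi_3}\;d\phi_1d\phi_2 .$$

The angles range over a triangle of area $\pi^2/2$. Dyson's circular integral [19] states that the average of $(8\prod_i\sin\phi_i)^b$ over this triangle is $\Gamma(1+3b/2)/\Gamma(1+b/2)^3$. With $b=1/2$, the last integral equals $\pi^2g/4$. This proves the first half of Eq. (1).

**Perimeter.** Insert the weight $P$ in Eq. (S4). Since $\int J\,d\phi_1d\phi_2=3\pi$, Fatou's lemma gives $\liminf a^{-1}\int_{A\le a}P\,d\nu\ge\rho\sigma^3/4\pi$. For the matching upper bound we must control long thin ponds.

By Eq. (S2), $\int_{A\le a}P\,d\nu$ is $\rho\sigma$ times the probability, given that 0 is vacant, that the pond bordering 0 in $\omega+O_0$ has $A\le a$. Replace each disc by its tangent line at the point nearest the origin. The disc $O_0$ gives a *base line* through 0. The others give Poisson lines at distance $p$, with intensity $\lambda(1+p)\,dp\,d\theta$. These lines bound a convex polygon $\Pi$ contained in the pond. It suffices to show that $\mathbb P(|\Pi|\le a)\le(1+o(1))\sigma^2a/4\pi$.

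Suppose $|\Pi|\le a$. Let $y$ be a farthest point of $\bar\Pi$ from 0, and put $d=|y|$, $w=2a/d$ and $d_0=a^{2/5}$. Let $e$ be a unit vector normal to $y$.

Consider first $d>d_0$. By convexity, $\Pi$ lies within distance $w$ of the line through 0 and $y$. Each point $y/2\pm2we$ is therefore cut off by a line, whose unit normal $n$ and distance $p\ge0$ satisfy

$$n\cdot(y/2\pm2we)>p\ge n\cdot y .$$

These inequalities imply $p\le4w$, $|n\cdot y|\le4w$ and $\pm n\cdot e>0$. So two lines pass within $4w$ of 0, with normals opposite up to an angle $O(w/d)$.

Fix a range $\delta\le d\le2\delta$. Two such Poisson lines exist with probability $O(a^2/\delta^2)$. If one line is the base line, the other exists with probability $O(a^2/\delta^3)$. In that case a third side of $\Pi$ must pass within $2\delta$ of 0, which gives a further factor $O(\delta)$ when $\delta<1$. Each range thus contributes $O(a^2/\delta^2)$. The sum over $\delta=2^jd_0$, $j\ge0$, is $O(a^{6/5})$.

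Now let $d\le d_0$. Three Poisson lines meet $\bar B_{d_0}$ with probability $O(a^{6/5})$. Otherwise $\Pi$ is a triangle with 0 on its base. Pairs of lines giving base length $l$ and base angles $\phi_1,\phi_2$ have intensity at most $(1+d_0)^2\lambda^2\sin\phi_1\sin\phi_2\;l\,dl\,d\phi_1d\phi_2$. The area is $l^2\sin\phi_1\sin\phi_2/(2\sin\phi_3)$. This case therefore has probability at most

$$(1+d_0)^2\lambda^2a\int\sin\phi_3\,d\phi_1d\phi_2=(1+d_0)^2\frac{\sigma^2a}{4\pi}.$$

This proves Eq. (1). Taking differences between $a$ and $\Delta a$ gives Eq. (2) and $D\to1$. For another radius distribution, only $\rho$ and the mean radius enter these calculations. ∎

## S3. Shoreline density forgets a distant boundary

From here on $\rho\ge\rho_c$. Let $q$ be the unit square centered at 0. For a domain $\Omega\supset\bar B_1$, let $\alpha(\Omega)$ and $\beta(\Omega)$ be the mean area and mean shoreline of $K(\Omega)$ in $q$ under $\mathbb P_\Omega$. If a vacant point $x$ borders $K$ after $O_x$ is added, it belonged to $K$ before. So Eq. (S2) gives $\beta\le\sigma\alpha$.

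For fixed $n\ge1$, define

$$\delta_N=\sup_{x\in q}\mathbb P\big(0\text{ is not }(n,N)\text{-screened in }\omega+O_x\big).$$

Since ice clusters are bounded, $\delta_N\to0$ as $N\to\infty$.

**Lemma 1.** *There is $\kappa$ such that $\beta(\Omega)/\alpha(\Omega)\to\kappa$ as $n\to\infty$, uniformly over domains $\Omega\supset\bar B_n$. It satisfies Eq. (4).*

*Proof.* Let $\kappa_n^-$ and $\kappa_n^+$ be the infimum and supremum of $\beta/\alpha$ over these domains. Both are monotone in $n$ and lie in $[0,\sigma]$. Fix $n$, take $N$ large, and let $\Omega\supset\bar B_{4N}$.

Let $F$ be the event that 0 is $(n,N)$-screened and $K(\Omega_0)\subset K(\Omega)$. It does not depend on the discs inside $\Omega_0$. With $M_\Omega(\cdot)=\mathbb P_\Omega(F,\ \Omega_0\in\cdot)$,

$$\alpha(\Omega)=\int\alpha\,dM_\Omega+\alpha',\qquad\beta(\Omega)=\int\beta\,dM_\Omega+\beta', \tag{S5}$$

where the primed terms come from failure of screening. That failure is an increasing event, while $\{x\in K\}$ is decreasing. The Harris inequality and Eq. (S2) give $\alpha'\le\delta_N\alpha(\Omega)$ and $\beta'\le\sigma\delta_N\alpha(\Omega)$.

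We now find a part common to all the measures $M_\Omega$. Let $\mathcal L$ be the family of discs meeting both $\bar B_N$ and $B_{2N}^c$. Its expected count tends to zero. Let $G$ be the event that 0 is screened, $\mathcal L$ is absent, and a vacant path joins $K(\Omega_0)$ to $\partial B_{4N}$. Put $M(\cdot)=\mathbb P(G,\ \Omega_0\in\cdot)$. Let $w_\Omega$ be the $\mathbb P_\Omega$-probability of a vacant path from $\partial B_{2N}$ to $\partial\Omega$ outside $B_{2N}$.

Such a path, a vacant circuit in $B_{4N}\setminus\bar B_{2N}$, and $G$ together imply $F$. Condition on the discs meeting $\bar B_N$, with $\mathcal L$ absent. All three events are decreasing in the other discs, and the conditioned discs obstruct neither of the first two. Also, deleting the discs not contained in $\Omega$ preserves $G$ and, on $G$, leaves $\Omega_0$ unchanged. Hence

$$M_\Omega\ge c\,w_\Omega M.$$

Let $\bar u$ be the mean area of the points of $q$ joined to $\partial B_N$ by a vacant path. After $\mathcal L$ is deleted, such a path is independent of the path defining $w_\Omega$. So Eq. (S3) gives $\alpha(\Omega)\le4\bar u\,w_\Omega$.

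Conversely, suppose $x\in q$ is joined to $\partial B_N$. Require also a vacant circuit in $B_N\setminus\bar B_{N/2}$, a vacant path from $\partial B_{N/2}$ to $\partial B_{4N}$, and the absence of $\mathcal L$. Then $G$ holds and $x\in K(\Omega_0)$. The Harris inequality gives $\int\alpha\,dM\ge c\bar u$.

The weights $\alpha\,dM_\Omega/\alpha(\Omega)$ thus have total mass between $1-\delta_N$ and 1. They all dominate the same measure $c\,\alpha\,dM/(4\bar u)$, whose mass is at least some $c_1>0$ independent of $n$ and $N$. Integrating $\beta/\alpha$ against these weights in Eq. (S5) gives

$$\kappa^+_{4N}-\kappa^-_{4N}\le(1-c_1)(\kappa_n^+-\kappa_n^-)+2\sigma\delta_N .$$

Letting $N\to\infty$ and then $n\to\infty$ shows that $\kappa_n^\pm$ have a common limit $\kappa\le\sigma$.

For the lower bound, fix $O_x\subset\Omega$ with radius $r$. If at most one other disc meets the circle $\partial O_x$, the vacant part of that circle is connected. If also $x\in K$, a path from $x$ to $\partial\Omega$ can be rerouted along the circle. Then $x$ still borders $K$ after $O_x$ is added.

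Given that $x$ is vacant, the number of discs meeting the circle is Poisson, with mean at most

$$\pi\lambda\int_0^\infty\big[(r+R)^2-(r-R)_+^2-R^2\big]e^{-R}dR=h(r).$$

By the Harris inequality, this number is at most one with probability at least $(1+h)e^{-h}$, even given $x\in K$. Inserting this in Eq. (S2) and letting $\Omega$ grow proves Eq. (4). ∎

## S4. Screened regions fluctuate independently

Fix $n<N$, a square lattice, and a square in $\bar B_n$ centered at 0. Call a lattice point $y$ *captured* if $|y|\ge N$, $y$ is $(n,N)$-screened, and $\mathcal C$ meets $\Omega_y$. Then $\mathcal C\cap\Omega_y=K(\Omega_y)$. Let $Y_y$ be either the area or the shoreline of $K(\Omega_y)$ in the square translated to $y$. Let $\bar Y_y$ be its mean under $\mathbb P_{\Omega_y}$.

We call a sequence of events indexed by $m$ *rare* if their probabilities are at most $Ce^{-cm}$.

**Lemma 2.** *For any $b,t>0$, it is rare that at most $bm$ points are captured and $|\sum_{\rm captured}(Y_y-\bar Y_y)|>tm$.*

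*Proof.* Split the lattice points with $|y|\ge N$ into finitely many classes, each with disjoint balls $B_N(y)$. For one class, condition on its domains $\Omega_y$ and on all discs outside them. By section S1, this determines which points of the class are captured, and leaves the $Y_y$ independent.

The length of a circle inside a square is at most the perimeter of the square. So each $Y_y$ is bounded by a constant times one plus a Poisson variable of fixed mean. Hence $\mathbb Ee^{\theta(Y_y-\bar Y_y)}\le e^{C\theta^2}$ for $|\theta|\le1$, uniformly in $\Omega_y$. The exponential Markov inequality gives the claim for each class, and we sum over classes. ∎

## S5. Unscreened regions contribute little

Let $L=ks$, with $k\ge200$ and $s$ integers. *Cells* are the unit squares centered on $\mathbb Z^2$, and we group them into *blocks* of side $L$. For a block $Q$, let $jQ$ be the concentric square of side $jL$. The blocks split into 81 classes, in each of which the squares $9Q$ tile the plane.

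Let $E_m$ be the event that $\mathcal C$ meets exactly $m$ blocks. We may assume $m>25$, so that $\mathcal C$ is contained in no $5Q$. A disc is *large* if its radius exceeds $s$, and *small* otherwise. A block is *clean* if no large disc meets $9Q$. Let $m'$ be the number of blocks that $\mathcal C$ meets and that are not clean. Let $U$ be the area plus shoreline of $\mathcal C$ in cells whose centers are not $(n,L)$-screened.

**Lemma 3.** *Fix $n$, $k$ and $\eta>0$. For all large $s$, it is rare that $E_m$ holds and $U+L^4m'>\eta L^2u(L)\,m$.*

*Proof.* We define two variables using only the small discs. Let $X_Q$ be the area plus shoreline, in unscreened cells of $Q$, of points joined to distance $L$ by a path that is vacant except possibly at its start. Equations (S2) and (S3) and the Harris inequality give, for large $s$,

$$\mathbb EX_Q\le2(1+\sigma)L^2u(L)\,\delta_L .$$

Let $S_Q$ be $L^2$ plus the total length of small circles inside $Q$. Then $\mathbb ES_Q^2\le CL^4$, so $S'_Q=S_Q\mathbf 1\{S_Q>L^4\}$ has mean $O(1)$. Both $X_Q$ and $S'_Q$ depend only on discs in the interior of $9Q$.

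A clean block contributes at most $X_Q$ to $U$. Any other block contributes at most $L^4+S_Q'$ plus the length of large circles in it. A block that meets $\mathcal C$ is not contained in a disc. So a large disc of radius $r$ can make it unclean only if the disc's boundary meets $9Q$, which happens for at most $Cr$ blocks. Therefore

$$U+L^4m'\le\sum_{Q\text{ meeting }\mathcal C}(X_Q+S_Q')+CL^4\sum r, \tag{S6}$$

where the last sum counts once each large disc that meets $9Q$ for some such $Q$.

We bound these sums by exploring the pond, in the spirit of Ref. [20]. Fix a class and its tiling. Reveal all discs meeting a tile that contains the origin. Whenever a vacant path from the origin within the revealed tiles touches a new tile, reveal the discs meeting that tile too. On $E_m$ this finds every tile meeting $\mathcal C$ in at most $m$ steps.

Given the past, the new discs at each step form the Poisson process of discs that meet the new tile and no earlier one. They include all discs in its interior. Complete them with independent auxiliary discs to a full process of discs meeting that tile. The completed processes are independent and identically distributed up to translation.

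For each completed process, let $Z=X_Q+S'_Q+CL^4\sum r$, where $Q$ is the central block and the sum runs over the large discs of the process. The class contributes at most $Z_1+\dots+Z_m$ to Eq. (S6), where we append independent copies if the exploration stops early.

The last term of $Z$ has mean at most a polynomial in $L$ times $e^{-s}$. By Eq. (S1), $\mathbb EZ=o(L^2u(L))$ as $s\to\infty$. Take $s$ large enough that $\mathbb EZ<\eta L^2u(L)/81$. For fixed $s$, $Z$ has a finite exponential moment, since $X_Q\le S_Q$ and the radii are exponential. Cramér's bound, applied to each of the 81 classes, completes the proof. ∎

## S6. Large ponds cannot be thin

**Lemma 4.** *There is $k$ such that, for every $s\ge1$, it is rare that $E_m$ holds, $m'\le m/4$, and $A<s^2u(L)\,m/200$.*

*Proof.* We combine a lowest-crossing argument with a count of connected sets of blocks. At first we use only the small discs. A *ring* is a vacant circuit in $B_{2s}(y)$ around $\bar B_s(y)$, with $y\in s\mathbb Z^2$. Call $Q$ *good* if every vacant path from $Q$ to $\partial(3Q)$ is joined, by a vacant path in $5Q$, to a ring with $B_{2s}(y)\subset5Q$. We claim that, uniformly in $s$,

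$$\mathbb P(Q\text{ is not good})\le Ce^{-ck}. \tag{S7}$$

*Banks.* Any such path crosses one of four $L\times3L$ rectangles the short way. Extend that rectangle by $L$ at both ends and write it as $R=[0,L]\times[0,5L]\subset5Q$. The crossing $\gamma$ runs from left to right, at heights between $L$ and $4L$.

Count the bottom side of $R$ as ice. A *bank* is a component of the ice in $R$ that touches the left and right sides and has no point above height $4L$. Banks are ordered from bottom to top. The vacant points just beyond the upper boundary of a bank lie in one vacant component of $R$, which we call its *channel*.

The component of the bottom side is a bank below $\gamma$. The path $\gamma$ lies in the channel of the highest bank below it. Otherwise planar duality would give a left–right ice crossing between that channel and $\gamma$, and hence a higher bank. It therefore suffices to bound the expected number of banks whose channels contain no ring.

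By the Mecke formula, the expected number of banks $I$ with any given property is unchanged if the discs outside $I$ are replaced by those discs of an independent copy $\omega'$ that miss $I$. With probability at least $c$, $\omega'$ has a vacant top-to-bottom crossing of $R$, and $I$ is then the highest bank. There is at most one highest bank, so the expected number of banks is at most $1/c$.

*Rings along a bank.* Fix $I$. For $1\le j\le k/100-1$, let $z_j$ be a highest point of $I$ in the vertical strip of half-width $3s$ about the abscissa $100js$. Choose a lattice point $y_j$ within $s/2$ of the strip's axis, at a height between $3s$ and $4s$ above $z_j$. Then $B_{2s}(y_j)$ lies above $I$, and $|y_j-z_j|<6s$.

With probability at least $c$, $\omega'$ has all of the following around $y_j$:

- a ring;
- a vacant circuit between radii $6s$ and $12s$;
- a vacant path from radius $s$ to radius $12s$.

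The larger circuit surrounds $z_j$, so it meets $I$. Follow these paths from the ring until they first meet $I$. This route stays in $R$, because $I$ separates it from the bottom and the other sides are too far away. The ring therefore lies in the channel of $I$.

The trials for different $j$ are independent, since radii are at most $s$. All fail with probability at most $Ce^{-ck}$. Multiplying by the expected number of banks proves Eq. (S7).

*Counting good blocks.* Goodness is independent among blocks of one class. There are at most $16^m$ connected sets of $m$ blocks containing the origin. If one of them has at least $m/4$ blocks that are not good, then at least $m/324$ of these share a class. This has probability at most $32^m(Ce^{-ck})^{m/324}$, which is below $e^{-m}$ for large $k$.

Now restore the large discs. Outside this rare event, $E_m$ and $m'\le m/4$ imply that $\mathcal C$ meets at least $m/2$ good clean blocks. Each supplies a ring in $\mathcal C$, and each ring center serves at most 25 blocks. For large $m$, at least $m/100$ points of $s\mathbb Z^2$ are therefore captured with $(n,N)=(s,2s)$. At most $Ck^2m$ are captured in all.

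Let $Y_y$ be the area of $K(\Omega_y)$ in the square of side $s$ centered at $y$. These squares do not overlap. Also $\bar Y_y\ge s^2u(L)$, because a path to distance $L$ must leave $\Omega_y$. Lemma 2 with $t=s^2u(L)/200$ completes the proof. ∎

## S7. The linear law for large ponds

**Proof of Eq. (3).** Let $0<\varepsilon<1$ and $\varepsilon'=\varepsilon/[8(1+\sigma)]$. By Lemma 1, choose $n$ so that $\sup_{\Omega\supset\bar B_n}|\beta/\alpha-\kappa|<\varepsilon/4$. Take $k$ from Lemma 4. Then take $s>n$ from Lemma 3 with $\eta=\varepsilon'/(200k^2)$, and put $v=s^2u(L)/200$.

On $E_m$, outside rare events, the following all hold.

1. By Lemma 3, $U\le\varepsilon'vm$ and $m'\le m/4$.
2. By Lemma 4, $A\ge vm$.
3. Cells centered within distance $L$ of the origin hold area plus shoreline at most $\varepsilon'vm$. Their total has a finite exponential moment and does not depend on $m$.
4. At most $9L^2m$ cell centers are captured with screening radii $(n,L)$. By Lemma 2, the area and shoreline of $\mathcal C$ in these cells are each within $\varepsilon'vm$ of $\sum\alpha(\Omega_y-y)$ and $\sum\beta(\Omega_y-y)$, respectively.

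Every remaining cell is screened but not captured, and contributes nothing. Since $\kappa\le\sigma$ and $\sum\alpha\le A+\varepsilon'vm\le2A$,

$$|P-\kappa A|\le3(1+\sigma)\varepsilon'vm+\frac\varepsilon4\sum\alpha\le\frac78\,\varepsilon A .$$

All shoreline in a captured cell is surrounded by a circuit in $K(\Omega_y)\subset\mathcal C$, so it belongs to islands. Hence $P_{\rm out}\le2\varepsilon'vm\le\varepsilon A$. Finally, $A\ge a$ requires $m\ge a/L^2$. Summing the probabilities of the rare events over these $m$ gives Eq. (3).

**Bin averages.** We must check that exceptional ponds cannot dominate a bin. Let $a_w$ be the mean area of $K$ for a square domain of side $w$. A point at distance $d\ge1$ from the boundary lies in $K$ if it is joined to distance $2d$ and is surrounded by a vacant circuit between radii $d$ and $2d$. By Eq. (S1) this has probability at least $c/d$. So $a_w\ge cw\ln w$ for large $w$.

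Take a $j\times j$ array of such squares with a corner at the origin. Require all their edges to be vacant. Require also an ice circuit that surrounds the array within distance 10, made of discs that miss the array. These independent requirements have joint probability at least $e^{-Cj^2w}$.

Given them, the squares are independent, and $A/(j^2a_w)\to1$ in probability as $j\to\infty$. Choosing $j^2a_w\sim(1+\Delta)a/2$ gives, for large $a$,

$$\int_{a\le A\le\Delta a}A\,d\nu=\mathbb P(\mathcal C\text{ is bounded},\ a\le A\le\Delta a)\ge e^{-C\Delta a/\ln w}. \tag{S8}$$

Since $w$ is arbitrary, the left side decays more slowly than any exponential.

On $E_m$, the exploration in section S5 bounds $P$ by a sum of $m$ independent variables, each the total circumference of the discs meeting a tile. So $\mathbb E[P^2;E_m]\le Cm^2$. By the Cauchy–Schwarz inequality, exceptional ponds with $A\ge a\ge1$ contribute at most $Ce^{-ca}$ to $\int(P+\kappa A)\,d\nu$. Comparison with Eq. (S8) gives

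$$\limsup_{a\to\infty}\big|\langle P\rangle/\langle A\rangle-\kappa\big|\le\varepsilon. \tag{S9}$$

As $\varepsilon$ is arbitrary and $\kappa>0$, Theorem 2 follows. ∎

**Just below the threshold.** Fix $\varepsilon$ and $\Delta$, and choose $n,k,s,w$ for $\rho=\rho_c$. The argument then needs only bounds on $u(L)$, $a_w$, $\mathbb EZ$, the probability of a good block, and $\beta/\alpha$ for $\bar B_n\subset\Omega\subset B_L$. Each bound can be taken strict.

These quantities involve only discs meeting a bounded set. For such discs, the likelihood ratio between two intensities tends to 1 in mean square as the intensities approach each other. The quantities are therefore continuous in $\lambda$, and uniformly so in $\Omega$ because $\alpha\ge u(2L)>0$. The exponential moments used are locally bounded in $\lambda$. Hence Eqs. (3) and (S9) hold with $\kappa=\kappa(\rho_c)$ on an interval of coverages below $\rho_c$.

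## S8. Limitations

The theorems describe the continuum void model in the limits of small and large area. We make no new comparison with photographs, where pixels and image edges affect these two limits. The constant $\kappa$ is bounded but not evaluated, and neither the rate in Eq. (3) nor the interval below $\rho_c$ is explicit. We do not treat large ponds far below the threshold, and we do not determine the exponent of the large-pond size distribution.
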